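\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\eps}{\epsilon}
\newcommand{\cU}{{\cal U}}
\newcommand{\Ud}{\dot{\cal U}}
\newcommand{\GD}{\widehat{G}}
\newcommand{\GF}{\widehat{G}_f}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\tr}{\diamond}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\End}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\begin{document}
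\title{The points of the algebra of strongly regular functions of a Kac-Moody group over fields and Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For a symmetrizable Kac-Moody group over a field of characteristic 0, Mokler identified the rational points of the algebra of strongly regular functions with a contracted product $\GF\times_{\GD}\GF$ of monoids. We prove this for every generalized Cartan matrix and every field, together with the Birkhoff decomposition and the stratification in orbits.

We then determine all Noetherian rings over which the description holds. Outside of finite type, these are exactly the finite products of fields and Dedekind domains.
\end{abstract}

\section*{Introduction}

Let $G$ be a symmetrizable Kac-Moody group over a field $\F$ of characteristic 0. The matrix coefficients of its integrable highest weight modules span the algebra $\F[G]$ of strongly regular functions of V. Kac and D. Peterson. In general this algebra has $\F$-valued points which do not come from $G$, and Kac and Peterson asked for a description of them, \cite{KP}. C. Mokler gave the answer in \cite[Theorem 5.5]{M2}. He found a bijection
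\[
 \GF\times_{\GD}\GF\;\longrightarrow\;\mbox{Specm}\,\F[G],
\]
where $\GD$ and $\GF$ are the monoids obtained from the minimal and the formal Kac-Moody group by adjoining an idempotent for each face of the Tits cone. His proof depends on complete reducibility, which fails in positive characteristic.

In this paper the generalized Cartan matrix $A$ is arbitrary. For a ring $R$ let $R[G]$ be the algebra of matrix coefficients of all integrable modules over $R$ whose weights are bounded above, and let $X(R)$ be its set of $R$-valued points. A point is a compatible family of infinite matrices. The points with finite columns form a monoid $\GF(R)$, and those with finite rows and columns form a submonoid $\GD(R)$. Writing $*$ for transposition, we have a map
\begin{equation}\label{main}
 \GF(R)\times_{\GD(R)}\GF(R)\;\longrightarrow\;X(R),\qquad (a,b)\mapsto a\tr b:=a^*b .
\end{equation}
Our main result combines Theorems \ref{field}, \ref{dedekind} and \ref{fails}:

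\medskip\noindent{\bf Main Theorem} {\it Let $R$ be a Noetherian ring. The map (\ref{main}) is bijective if $A$ is of finite type, or if $R$ is a finite product of fields and Dedekind domains. In all other cases it is not surjective.}\medskip

In particular the description holds over $\Z$. Outside of finite type it fails over $\C[\eps]/(\eps^2)$, $\C[t^2,t^3]$ and $\C[s,t]$. We do not treat non-Noetherian rings.

Over any field $k$, the two monoids are generated by the Kac-Moody groups and Mokler's idempotents $e(\Th)$, so the Main Theorem contains his theorem. We also obtain the decompositions
\[
 X(k)\;=\;\dot{\bigcup_{\hat n\in\widehat N}}\,U_f\tr\hat nU_f
     \;=\;\dot{\bigcup_{\Th\ \rm special}}G_f\tr e(\Th)G_f .
\]
The $G_f\times G_f$-orbits come from subschemes which are flat over $\Z$. Their closure relation, big cells and transversal slices have the same form for all fields.

Complete reducibility is replaced by a Peter-Weyl filtration of $\Z[G]$. The main difficulty over a field is to find the points at which all generalized minors vanish. We do this by degenerating a point to the associated graded algebra. Dedekind domains are treated by approximation. The negative part rests on three constructions, for local rings of depth 0, of depth 1, and of depth at least 2.

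\medskip
We now describe the relation to earlier work. The monoid $\GD$ was introduced in \cite{M1}. The induction over principal open sets and the idea of the injectivity proof are taken from \cite[Section 5]{M2}. The construction of $\F[G]$ inside the dual of the enveloping algebra is due to M. Kashiwara, \cite{Kas1}. For symmetrizable $A$, a Peter-Weyl filtration is provided by his global bases, \cite{Kas2}. Our algebras $S_\pi$ are analogues of S. Donkin's generalized Schur algebras, \cite{Do}, and the degeneration is modelled on V. Popov's contraction, \cite{Po}.

The closest later result known to us is due to S. Kato, \cite[Theorem 1.23]{Kat}. For arbitrary $A$ and any algebraically closed field, he identifies Kashiwara's flag scheme with the multiprojective spectrum of the sum of the dual Weyl modules. Corollary \ref{extremal} is a version of this one-sided statement for a single dominant weight. We prove it by the method of A. Ramanathan, \cite{Ra}. A. Bouthier and E. Vasserot construct the minimal group and the flag scheme over $\Z$, and also a Vinberg monoid, \cite{BV}. H. Chen, Y. Su and Y. Yang have recently announced the Gabber-Kac theorem for arbitrary $A$, \cite{CSY}. We use neither this nor the irreducibility of Weyl modules in characteristic 0. Our main inputs are O. Mathieu's theorems on Demazure modules and S. Kumar's Bernstein-Gelfand-Gelfand resolution.

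\tableofcontents

\section{Preliminaries}

We fix the notation and state the results taken from the literature. Coefficient rings are commutative with unit, and $k$ always denotes a field.

\head{Realizations} Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, $I$ finite. Fix dual lattices $H$, $P$, elements $h_i\in H$, $\La_i\in P$, and linearly independent $\al_i\in P$, with $\al_j(h_i)=a_{ij}$ and $\La_j(h_i)=\delta_{ij}$. Let $Q$ be the root lattice, $P^+$ the set of dominant weights, $\leq$ the usual order on $P$, and $W$ the Weyl group, with generators $\sigma_i$. Set $\rho=\sum_i\La_i$. For $J\subseteq I$, a subscript $J$ denotes the object attached to $(a_{ij})_{i,j\in J}$ and the same lattices $H$, $P$.

A set $\Th\subseteq I$ is {\it special} if it has no component of finite type. By \cite[Theorem 4.3]{K} this holds if and only if there is an element
\[
 d_\Th=\sum_{i\in\Th}d_ih_i,\qquad d_i\in\Z_{>0},\qquad \al_j(d_\Th)\leq 0\ \mbox{ for all } j\in I .
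\]
We fix one. Set $\Th^\bot=\{j\in I\mid a_{ij}=0\mbox{ for all }i\in\Th\}$.

\head{Admissible modules} Let $\mathfrak g$ be the Kac-Moody algebra over $\mathbb Q$ given by the Chevalley-Serre relations. Let $\cU^+$, $\cU^-$ be the rings generated by the divided powers $e_i^{(m)}$, resp. $f_i^{(m)}$. We use the integral form of \cite{Ti} in the version with idempotents,
\[
 \Ud=\bigoplus_{\eta\in P}\cU^-\otimes 1_\eta\otimes\cU^+ .
\]
The anti-involution $*$ exchanges $e_i$, $f_i$ and fixes $1_\eta$. A module over $R$ is an $R\otimes\Ud$-module $V=\bigoplus_\mu V_\mu$, where $V_\mu=1_\mu V$. Set $\widehat V=\prod_\mu V_\mu$, and call an element of $\widehat V$ {\it finite} if it lies in $V$.

Call $\pi\subseteq P$ {\it saturated} if, for some $\la_1,\dots,\la_m\in P$,
\[
 \pi=W\{\La\in P^+\mid \La\leq\la_a\mbox{ for some }a\}.
\]
A module is {\it admissible} if its weights lie in a saturated set. Equivalently, it is integrable and its weights are bounded above by finitely many elements of $P$. Tensor products of admissible modules are admissible. The restriction of an admissible module to $\Ud_J$ is a direct sum of admissible modules.

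\head{The groups} The graded dual $\Z[U_f]$ of $\cU^+$ is the coordinate ring of a group scheme $U_f$. Its $R$-points are the group-like series $u=\sum_\beta u_\beta$ with $u_\beta\in R\otimes\cU^+_\beta$. We use the following facts from \cite[Sections 2 and 3]{Ro}.

(U1) Let $\n$ be the intersection of $\cU^+$ with $\mathfrak g$. A homogeneous basis of $\n$ gives product coordinates on $U_f$, so that $\Z[U_f]$ is a polynomial ring. The factor belonging to a real root $\beta$ is $x_\beta(r)=\sum_m r^me_\beta^{(m)}$. The group $U_f(R)$ is complete for its filtration by height, with quotients $\gr_lU_f(R)=R\otimes\n_l$.

(U2) For $J\subseteq I$ we have $U_f=U_{f,J}\ltimes U_f^J$ and $\cU^+=\cU^+_J\otimes\cU^J$. The second factors belong to the positive roots outside $Q_J$. They are stable under the adjoint action of the rank one groups $G_{\{j\}}$, $j\in J$.

We regard all groups as groups of operators on the admissible modules. Let $T(R)=H\otimes R^\times$. The group $G(R)$ is generated by $T(R)$ and the real root groups $U_\beta(R)$, and $G_f(R)$ is generated by $G(R)$ and $U_f(R)$. The groups $U(R)$ and $U^-(R)=U(R)^*$ are generated by the positive, resp. negative real root groups. The standard lifts of the $\sigma_i$ generate a group $\Wt$, on which $n^*=n^{-1}$. Set $N=\Wt T$. Over a field we have $G_f=U^-NU_f$, \cite[Section 3]{Ro}.

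\head{Weyl modules and Demazure modules} For $\La\in P^+$ let
\[
 \Delta(\La)=\cU^-\Big/\sum_{i\in I,\;m>\La(h_i)}\cU^-f_i^{(m)}
\]
be the maximal integrable module over $\Z$ generated by a highest weight vector $v_\La$. Its graded dual $\nabla(\La)$ embeds in $\Z[U_f]$, by sending $\phi$ to the function $u\mapsto\phi(u^*v_\La)$. The product of such functions is dual to the Cartan map $\Delta(\La+\La')\to\Delta(\La)\otimes\Delta(\La')$. The module $\Delta(\La)$ is the directed union of the Demazure modules $\Delta_w(\La)=\cU^+v_{w\La}$, $w\in W$.

Let $k$ be algebraically closed. For a word $\bf i$ in $I$ let $Z_{\bf i}$ be the Bott-Samelson variety. For a finite dimensional $TU_f$-module $Y$, let $D_{\bf i}Y$ be the dual of the space of sections of the bundle on $Z_{\bf i}$ associated to $Y^*$. Extend $D_{\bf i}$ by direct limits. We have $D_{\bf ij}=D_{\bf i}D_{\bf j}$, and the tensor identity gives $D_{\bf i}(Y\otimes V)=D_{\bf i}Y\otimes V$ for admissible $V$. The following results are due to Mathieu, \cite{Ma1}, \cite{Ma2}. See also \cite[Corollary 1.5, Lemma 1.11, Theorem 1.15]{Kat}. The statements over $\Z$ follow from those over all algebraically closed fields, because the weight spaces are finitely generated.

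(M1) $\Delta(\La)$ is free over $\Z$, and $\nabla(\La)\nabla(\La')=\nabla(\La+\La')$.

(M2) $\Delta_w(\La)$ is a direct summand of $\Delta(\La)$ over $\Z$. If $\bf i$ is a reduced word of $w$, then $D_{\bf i}k_\La=k\otimes\Delta_w(\La)$.

(M3) In positive characteristic $Z_{\bf i}$ is Frobenius split, compatibly with the $Z_{\bf i'}$ for all subwords $\bf i'$. The word need not be reduced: the proof of \cite[Theorem 2.2.3]{BK} uses only the formula for the canonical bundle, and a section of the line bundle of $\rho$ which is nonzero at the base point.

Finally let $M(\la)$ be the Verma module over $\C$, and $w\cdot\la=w(\la+\rho)-\rho$. Kumar proved for arbitrary $A$, \cite{Ku1}, \cite[Chapter IX]{Ku2}:

(K) $\C\otimes\Delta(\La)$ has a resolution whose $p$-th term is $\bigoplus_{l(w)=p}M(w\cdot\La)$.

\head{The idempotents} Let $\Th$ be special and $d=d_\Th$. Every $\mu\in WP^+$ lies below a dominant weight, so $\mu(d)\geq0$. For $t\in R$ let $d(t)$ act on $V_\mu$ by $t^{\mu(d)}$. Set $e(\Th)=d(0)$. Part 1) of the next proposition shows that this is the idempotent $e(R(\Th))$ of \cite{M1}.

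\begin{Prop}\label{idem}
1) For $\mu\in WP^+$ we have $\mu(d)=0$ if and only if $\mu(h_i)=0$ for all $i\in\Th$.

2) Let $m\geq1$. For $j\in\Th^\bot$ the elements $e_j^{(m)}$, $f_j^{(m)}$ commute with $e(\Th)$. For $j\notin\Th^\bot$ we have $e_j^{(m)}e(\Th)=e(\Th)f_j^{(m)}=0$. For $j\in\Th$ we have also $f_j^{(m)}e(\Th)=e(\Th)e_j^{(m)}=0$.
\end{Prop}
\Proof Let $\mu(d)=0$. The orbit $W_\Th\mu$ is bounded above, so it contains an element $\mu'\geq\mu$ which is dominant for $\Th$. Then $0\leq\mu'(d)\leq\mu(d)=0$. Hence $\mu'(h_i)=0$ for $i\in\Th$, and $\mu=\mu'$. This proves 1).

If also $\mu+m\al_j\in WP^+$, then this weight vanishes on $d$, and 1) gives $j\in\Th^\bot$. For $j\in\Th$ it follows, by applying $\sigma_j$, that $\mu-m\al_j\notin WP^+$. For $j\in\Th^\bot$ we have $\al_j(d)=0$. This proves 2). \End

\section{The algebra of strongly regular functions over a ring}

For saturated $\pi$ let $S_\pi$ be the quotient of $\Ud$ by the ideal generated by the $1_\eta$, $\eta\notin\pi$. Each $1_\mu S_\pi1_\nu$ is finitely generated over $\Z$. Set
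\[
 R[G]=\bigcup_\pi\,\bigoplus_{\mu,\nu}\operatorname{Hom}_\Z(1_\mu S_\pi1_\nu,R).
\]
These are the matrix coefficients of admissible modules over $R$, formed with graded duals. The product comes from the tensor product of modules. The elements of the summand belonging to $\mu,\nu$ are said to have weight $(\mu,\nu)$. For symmetrizable $A$ and a field of characteristic 0 we recover the algebra of \cite{M2}. For $A$ of finite type, $\Z[G]$ is the coordinate ring of the split reductive group scheme, \cite[II.1]{Ja}.

The triangular decomposition embeds $R[G]$ in $R\otimes\Z[\Omega]$, where
\[
 \Z[\Omega]=\Z[U_f]\otimes\Z[P]\otimes\Z[U_f].
\]
Here $f$ is sent to $\sum_\eta f^\eta e^\eta$, with $f^\eta(\zeta\otimes\zeta')=f(\zeta^*1_\eta\zeta')$ for $\zeta,\zeta'\in\cU^+$. The highest weight coefficient of $\Delta(\La)$ is $\theta_\La=e^\La$. We write $\theta_i=\theta_{\La_i}$.

\begin{Prop}\label{exact}
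Let $\La$ be a maximal element of a saturated set $\pi$, and $\pi'=\pi\setminus W\La$. Then there is an exact sequence
\[
 0\to\Delta(\La)\otimes\Delta(\La)\stackrel{\iota}{\to}S_\pi\to S_{\pi'}\to0,\qquad
 \iota(\zeta^*v_\La\otimes\zeta'^*v_\La)=\zeta^*1_\La\zeta' .
\]
\end{Prop}
\Proof a) The weights $\La+m\al_i$, $m>0$, and their images under $\sigma_i$ are not in $\pi$. Hence $\iota$ is well defined, and is a homomorphism in the first factor. Its image is $S_\pi1_\La S_\pi$. The cokernel is integrable and lacks the weight $\La$. It therefore lacks all weights in $W\La$, and equals $S_{\pi'}$.

By (M1) it suffices to prove injectivity over $\C$, and we extend scalars. Fix $\nu$, set $F_\pi=S_\pi1_\nu$, and write $H_p(V)=H_p(\n^-,V)$.

b) We show $H_1(F_\pi)_\kappa=0$ for $\kappa\in\pi\cap P^+$. Denote by $\vee$ the duality of the category $\cal O$. By Shapiro's lemma we have to split every extension of weight modules
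\[
 0\to M(\kappa)^\vee\to E\to F_\pi\to0 .
\]
Let $C^0\to C^1\to C^2$ be the beginning of the dual of the resolution (K) for $\kappa$. The component $C^0=M(\kappa)^\vee\to M(\sigma_i\cdot\kappa)^\vee$ is surjective, and its kernel is the submodule on which $f_i$ is locally nilpotent.

As a module for the rank one subalgebra $\mathfrak g_{\{i\}}$, each sum of the weight spaces of $M(\kappa)$ over a coset of $\Z\al_i$ is the tensor product of a finite dimensional module and a dominant Verma module. It is therefore projective in the category $\cal O$ of $\mathfrak g_{\{i\}}$, and our extension splits over $\mathfrak g_{\{i\}}$. Thus $E=C^0+E_i$, where $E_i$ is the $\mathfrak g$-submodule on which $f_i$ is locally nilpotent. We get $E/E_i=M(\sigma_i\cdot\kappa)^\vee$, so $C^0\to C^1$ extends to a homomorphism $\phi:E\to C^1$.

The composite $E\to C^2$ factors through $F_\pi$. It vanishes, because the weights $w\cdot\kappa$, $w\neq1$, are not dominant, and so $C^2$ has no nonzero integrable submodule. Hence $\phi(E)=\phi(C^0)$, and $\ker\phi$ is an extension of $F_\pi$ by $\Delta(\kappa)^\vee$. Its weights lie in $\pi$. Since $F_\pi$ is a projective $S_\pi$-module, we obtain a section $F_\pi\to\ker\phi\subseteq E$.

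c) We show that $\iota:\Delta(\La)\otimes\Delta(\La)_\nu\to F_\pi$ is injective, by induction on the number of $\la\in\pi$ with $\la\geq\nu$. We may assume $\La\geq\nu$. By the induction hypothesis $F_{\pi'}$ has a finite filtration by Weyl modules. Then (K) gives $H_2(F_{\pi'})_\kappa=0$ for all dominant $\kappa$. With b) we get $H_1(\operatorname{im}\iota)_\kappa=0$ for $\kappa\in\pi\cap P^+$.

The map $\iota$ is injective in weight $\La$, since $\xi\mapsto v_\La\otimes\xi^*v_\La$ is a left inverse there. Suppose $\ker\iota\neq0$, and let $\kappa$ be a maximal weight of it. Then $\kappa$ is dominant, $\kappa<\La$, and $H_0(\ker\iota)_\kappa\neq0$. This contradicts the long exact sequence, because $H_1(\operatorname{im}\iota)_\kappa=0$ and $H_0(\Delta(\La))_\kappa=0$. \End

For $\La\in P^+$ let $R[G]_{\leq\La}$ be the space of matrix coefficients of the admissible modules with all weights $\leq\La$. For $f$ in this space, $f^\eta=0$ unless $\eta\leq\La$, and we call $f^\La$ the {\it leading term}. We have $R[G]_{\leq\La}R[G]_{\leq\La'}\subseteq R[G]_{\leq\La+\La'}$, and leading terms multiply. Set $P^0=\{\la\in P\mid\la(h_i)=0\mbox{ for all }i\in I\}$.

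\begin{Theorem}\label{PW}
1) The groups $1_\mu S_\pi1_\nu$ are free, and $R[G]=R\otimes\Z[G]$.

2) We have $R[G]=\sum_\La R[G]_{\leq\La}$. The leading term maps $R[G]_{\leq\La}$ onto $R\otimes\nabla(\La)\otimes\nabla(\La)$, with kernel $\sum_{\La'<\La}R[G]_{\leq\La'}$.

3) $R[G]_{\leq\La}$ is spanned by the products $e^\la g_1\cdots g_m$, where $\la\in P^0$, the $g_a\in R[G]_{\leq\La_{i_a}}$ are weight vectors, and $\la+\La_{i_1}+\dots+\La_{i_m}\leq\La$.
\end{Theorem}
\Proof Fix $(\mu,\nu)$. Remove from $\pi$, one after the other, the orbits of maximal elements $\La\geq\nu$. By Proposition \ref{exact} this gives a finite filtration of $1_\mu S_\pi1_\nu$ with free quotients $\Delta(\La)_\mu\otimes\Delta(\La)_\nu$. This proves 1). Dualizing the sequence of Proposition \ref{exact} shows that every form on $S_\pi$ of weight $(\mu,\nu)$ is the sum of an element of $R[G]_{\leq\La}$ and a form on $S_{\pi'}$, and 2) follows. By (M1) the products in 3) span all leading terms. So 3) follows from 2), by induction on $\Ht(\La-\nu)$. \End

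Let $X=\operatorname{Spec}\Z[G]$. By 1), a point $x\in X(R)$ is given by blocks $x_{\mu\nu}\in R\otimes1_\mu S_\pi1_\nu$, compatible as $\pi$ grows. Equivalently, it is a natural family of linear maps $x:V\to\widehat V$, for admissible $V$, which respects tensor products and is the identity on the trivial module. Restriction of modules gives $X_J(R)\to X(R)$. The transpose $x^*\in X(R)$ has the blocks $(x_{\nu\mu})^*$. Define monoids
\begin{align*}
 \GF(R)&=\{a\in X(R)\mid aV\subseteq V\mbox{ for all admissible }V\},\\
 \GD(R)&=\GF(R)\cap\GF(R)^* .
\end{align*}
They contain $G_f(R)$, resp. $G(R)$. It suffices to test the condition on the modules $R\otimes S_\pi1_\nu$, which are free over $R$. Hence it is preserved by ring homomorphisms, and can be checked over any ring containing $R$.

For $x\in X(R)$ and $a,b\in\GF(R)$, the block product $a^*xb$ involves only finite sums. It defines a right action of $\GF(R)\times\GF(R)$ on $X(R)$. The source of (\ref{main}) is the quotient of $\GF(R)\times\GF(R)$ by the equivalence relation generated by $(a,zb)\sim(z^*a,b)$, $z\in\GD(R)$. The map (\ref{main}) is well defined and equivariant.

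\begin{Prop}\label{crit}
Suppose that for each $x\in X(R)$ there is $g\in G_f(R)$ with $g^*x\in\GF(R)$. Then (\ref{main}) is bijective.
\end{Prop}
\Proof It is surjective, since $x=g^{-1}\tr g^*x$. For $a\in\GF(R)$, the hypothesis applied to $a^*$ gives $ag\in\GD(R)$. So $\GF(R)=\GD(R)G_f(R)$, and each class contains a pair $(g,zh)$ with $g,h\in G_f(R)$, $z\in\GD(R)$.

Let two such pairs have the same image. By equivariance we may take them to be $(g,zh)$ and $(1,z')$. Then $(zh)^*=z'^*g^{-1}\in\GF(R)$, so $zh\in\GD(R)$. Hence $(g,zh)\sim((zh)^*g,1)=(z'^*,1)\sim(1,z')$. \End

If $A$ is of finite type, saturated sets are finite. Then $X(R)=\GF(R)$, and (\ref{main}) is bijective for every ring.

The next theorem is an integral version of \cite[Theorem 5.2]{M2}.

\begin{Theorem}\label{local}
Let $J\subseteq I$ and $\theta=\prod_{i\notin J}\theta_i$. Then $(u,y,u')\mapsto u^*yu'$ is an isomorphism of $U_f^J\times X_J\times U_f^J$ onto the open subscheme of $X$ where $\theta$ is invertible.
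\end{Theorem}
\Proof By (U2), $B_J=\Z[U_f^J]\otimes\Z[G_J]\otimes\Z[U_f^J]$ is a subring of $\Z[\Omega]$, and $\theta$ is a unit of it. We have to show $B_J=\Z[G][\theta^{-1}]$.

Let $f\in\Z[G]$, and let $\zeta,\zeta'$ run through a homogeneous basis of $\cU^J$. The forms $\xi\mapsto f(\zeta^*\xi\zeta')$ on $\Ud_J$ belong to $\Z[G_J]$, and almost all of them vanish. So $\Z[G]\subseteq B_J$. Applied to $G_J$, this gives $B_J\subseteq B_{\{j\}}$ for $j\in J$.

Next we show $\Z[G]=\bigcap_iB_{\{i\}}$. Let $\Ud$ act on linear forms by right translation, and let $f\in B_{\{i\}}$. For $\zeta'\in\cU^{\{i\}}$ we have
\[
 \zeta'f_i^{(m)}=\sum_{a+b=m}(-1)^bf_i^{(a)}\,(\ad f_i)^{(b)}\zeta' .
\]
An element of $\Z[G_{\{i\}}]$ is killed by $f_i^{(a)}$ for large $a$. For fixed $\gamma$ and large $b$ we have $\cU^{\{i\}}_{\gamma+b\al_i}=0$, since the degrees of $\cU^{\{i\}}$ are nonnegative and are permuted by $\sigma_i$. So $f_i^{(m)}f=0$ for large $m$. If this holds for all $i$, then $\Ud f$ is integrable. Its weights are bounded above, because $\cU^+_\gamma f=0$ for almost all $\gamma$. Since $f$ is a matrix coefficient of $\Ud f$, it lies in $\Z[G]$.

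Finally $\Z[\Omega]=B_{\{i\}}[\theta_i^{-1}]$, by the description of the big cell in rank one. Hence for $f\in B_J$ and large $m$ we have $\theta^mf\in\bigcap_iB_{\{i\}}=\Z[G]$. \End

\section{The points of the Cartan algebras}

Fix $\La\in P^+$, and let $J=\{i\mid\La(h_i)=0\}$. By (M1) the Cartan algebra $C_\La=\bigoplus_{m\geq0}\nabla(m\La)$ is generated in degree one. So we may regard its $R$-points as vectors in the completion of $R\otimes\Delta(\La)$. The presentation of $\Delta(m\La)$ and (U2) give $\bigcup_m\nabla(m\La)=\Z[U_f^J]$. Therefore
\begin{equation}\label{chart}
 U_f^J(R)\;\stackrel{\sim}{\longrightarrow}\;\{R\mbox{-points of $C_\La$ with $v_\La$-coordinate }1\},\qquad u\mapsto u^*v_\La .
\end{equation}

\begin{Prop}\label{linear}
For $w\in W$, the ideal $\bigoplus_m\Delta_w(m\La)^\bot$ of $C_\La$ is generated in degree one.
\end{Prop}
\Proof Let $\mu=m\La$. We show that $\Delta_w(\La)^\bot\otimes\nabla(\mu)\to\Delta_w(\La+\mu)^\bot$ is surjective. By (M2) we may extend scalars to an algebraically closed field $k$ of positive characteristic. Let $z\in\Delta(\La+\mu)$ have its Cartan image in $\Delta_w(\La)\otimes\Delta(\mu)$, and let $\phi\in\Delta_w(\La+\mu)^\bot$. We have to show $\phi(z)=0$.

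Choose $w'\geq w$ with $z\in\Delta_{w'}(\La+\mu)$, a reduced word $\bf i$ of $w'$, and a subword $\bf i'$ which is a reduced word of $w$. For a reduced word $\bf j$ consider
\[
 Z_{\bf ij}\to\mathbb P(\Delta(\La))\times\mathbb P(\Delta(\mu)),\qquad(g,h)\mapsto([gv_\La],[ghv_\mu]),
\]
where $g$, $h$ are the products of the factors belonging to $\bf i$, $\bf j$. Let $\cal L$ be the pullback of ${\cal O}(1,1)$. Then $H^0(Z_{\bf ij},{\cal L})^*=D_{\bf i}(k_\La\otimes D_{\bf j}k_\mu)$. By (M2) and the tensor identity, the direct limit of these spaces over $\bf j$ is $\Delta_{w'}(\La)\otimes\Delta(\mu)$. For $\bf i'$ in place of $\bf i$ it is $\Delta_w(\La)\otimes\Delta(\mu)$. Hence, for a suitable $\bf j$, the image of $z\in H^0(Z_{\bf i},{\cal L})^*$ in $H^0(Z_{\bf ij},{\cal L})^*$ kills every section which vanishes on $Z_{\bf i'j}$. It remains to find such a section which restricts to $\phi$ on $Z_{\bf i}$.

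Let $Z_{\bf ij}\to Y$ be the Stein factorization, and let $Y_1$, $Y_2$ be the images of $Z_{\bf i}$, $Z_{\bf i'j}$. The bundle $\cal L$ descends to an ample bundle on $Y$. By (M3) and \cite[1.1.8, 1.2.1, 1.2.8]{BK}, the intersection $Y_1\cap Y_2$ is reduced, and sections on $Y_1\cup Y_2$ extend to $Y$.

By (M1), $\phi$ lifts to $\nabla(\La)\otimes\nabla(\mu)$, so it defines a section on $Y_1$. If the image of $(g,1)$ lies in $Y_2$, then $gv_\La$ is proportional to $g'v_\La$ for some $g'$ belonging to $\bf i'$. Then $gv_{\La+\mu}$ is proportional to $g'v_{\La+\mu}\in\Delta_w(\La+\mu)$. So the section vanishes on $Y_1\cap Y_2$. Extend it by zero to $Y_2$, then to $Y$, and pull it back. \End

The ideal of Proposition \ref{linear} is the homogeneous ideal of the Schubert variety, which is the closure of $U_f[v_{w\La}]$. So, over an algebraically closed field, every nonzero finite point $y$ of $C_\La$ lies over a Bruhat cell. This means
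\begin{equation}\label{cell}
 y=c\,n_wu_1^*v_\La,\qquad c\neq0,\qquad u_1\in\prod_{\gamma>0,\;w\gamma<0}U_\gamma\;\subseteq\;U_f^J,
\end{equation}
where $w$ is minimal in $wW_J$ and $n_w\in\Wt$ is a lift of $w$.

\begin{Cor}\label{extremal}
A nonzero $k$-point $y$ of $C_\La$ has a nonzero component with weight in $W\La$.
\end{Cor}
\Proof Choose an injective additive map $\ell:Q\to\mathbb R$ with all $\ell(\al_i)>0$. Let $y_\mu$ be the nonzero component with $\ell(\La-\mu)$ minimal. The component of $y^{\otimes m}$ of weight $m\mu$ is $y_\mu^{\otimes m}$, so $y_\mu$ is a finite point of $C_\La$. By (\ref{cell}), applied over $\bar k$, its weight is in $W\La$. \End

\begin{Theorem}\label{thin}
Let $u\in U_f^J(R)$, and suppose that $u^*v_\La$ is finite. Then $u$ is a unit of $\GD(R)$. If $R$ is a field, then $u\in U(R)$.
\end{Theorem}
\Proof a) Let $R=k$, and write $y=u^*v_\La$ in the form (\ref{cell}) over $\bar k$. Since $n_w^{-1}y$ is rational over $k$, so is $c$. By (\ref{chart}) and (U1), so are $u_1$ and its factors. Hence $y\in k^\times G(k)v_\La$.

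Using $G_f=U^-NU_f$ and comparing highest components, we get $y=u_2^*v_\La$ with $u_2\in U(k)$. The projection $U_f\to U_{f,J}$ maps each real root group to itself or to 1. So the component of $u_2$ in $U_f^J$ lies in $U(k)$. By (\ref{chart}) it equals $u$.

b) In general choose $w$ with $u^*v_\La\in R\otimes\Delta_w(\La)$. Then $u$ is a specialization of the tautological point of $U_f^J$ over $E=\Z[U_f^J]/(\Delta_w(\La)^\bot)$. By Proposition \ref{linear}, $E$ is the degree zero part of a localization of $\bigoplus_m\Delta_w(m\La)^*$. This ring is torsion free, and over $\C$ it is the homogeneous coordinate ring of a Schubert variety. So $E$ is a domain. By a), applied to its fraction field, the tautological point and its inverse lie in $\GD(E)$. \End

\section{The points with values in a field and the Birkhoff decomposition}

In this section $k$ is any field, and we write $G$, $T$, \dots\ for $G(k)$, $T(k)$, \dots. The following theorem is the step at which \cite{M2} relies most on complete reducibility.

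\begin{Theorem}\label{null}
Let $x\in X(k)$ satisfy $\theta_i(nxn')=0$ for all $i\in I$ and $n,n'\in\Wt$. Then $I$ is special and $x\in Te(I)$.
\end{Theorem}
\Proof a) Suppose that $I$ has a component $J$ of finite type. The admissible modules on which the generators outside $J$ act trivially are modules of a split reductive group, and $x$ acts on them as a $k$-point of this group. For $i\in J$, the Bruhat decomposition shows that $xv_{\La_i}$ has a nonzero extremal component. This contradicts the hypothesis. So $I$ is special. Let $d=d_I$.

b) Call a triple $(\La_i,\mu,\nu)$ {\it active} if $x$ is nonzero on the part of $k[G]_{\leq\La_i}$ of weight $(\mu,\nu)$. Suppose that no triple is active. The character $\la\mapsto x(e^\la)$ of the direct summand $P^0$ extends to an element $\tau\in T$. The point $\tau e(I)$ also kills each $k[G]_{\leq\La_i}$, because $\eta(d)>0$ for $\eta\leq\La_i$. By Theorem \ref{PW} we get $x=\tau e(I)$.

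c) It remains to exclude active triples. Suppose there is one. Choose additive maps $\ell,\ell':Q\to\mathbb R$ whose $2|I|$ values on the simple roots are positive and linearly independent over $\mathbb Q$. For $\mu,\nu\leq\La$ set
\[
 \delta(\La,\mu,\nu)=\ell(\La-\mu)+\ell'(\La-\nu)-c\,\La(d),
\]
where $c\geq0$ is the minimum of $(\ell(\La_i-\mu)+\ell'(\La_i-\nu))/d_i$ over the active triples. The minimum exists, because only finitely many triples give a value below any bound. So $\delta\geq0$ on active triples, with equality for some active triple $(\La_i,\mu_0,\nu_0)$. The function $\delta$ is additive, and strictly increasing in $\La$.

If $\delta(\La,\mu,\nu)<0$, then $x$ kills the part of $k[G]_{\leq\La}$ of weight $(\mu,\nu)$. Indeed, each of the spanning products of Theorem \ref{PW}, 3) then has a factor $g_a$ with negative $\delta$.

We have $\delta(\La',m\mu_0,m\nu_0)<0$ for $\La'<m\La_i$. By Theorem \ref{PW}, 2), $x$ therefore induces a linear form $\chi_m$ on the part of $k\otimes\nabla(m\La_i)\otimes\nabla(m\La_i)$ of weight $(m\mu_0,m\nu_0)$. Extend $\chi_m$ by zero to the other weights. Then $\chi_1\neq0$.

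d) For weight vectors $g_1,\dots,g_m\in k[G]_{\leq\La_i}$ with leading terms $\bar g_a$ we claim
\[
 \chi_m(\bar g_1\cdots\bar g_m)=\chi_1(\bar g_1)\cdots\chi_1(\bar g_m).
\]
This is clear if all $g_a$ have weight $(\mu_0,\nu_0)$. Otherwise the right side is zero, and we may assume that the total weight is $(m\mu_0,m\nu_0)$. The values of $\delta$ on the factors then add up to zero. By linear independence they are not all zero. So one is negative, and $x(g_1\cdots g_m)=0$. This proves the claim.

Choose $\phi,\phi'$ with $\chi_1(\phi\otimes\phi')\neq0$. The maps $\psi\mapsto\chi_m(\psi\otimes\phi'^m)$ form a $k$-point of $C_{\La_i}$, which is a nonzero vector of weight $\mu_0$. By Corollary \ref{extremal} we have $\mu_0=w\La_i$ for some $w$. Likewise $\nu_0=w'\La_i$.

By Theorem \ref{PW}, 2), the part of $k[G]_{\leq\La_i}$ of weight $(w\La_i,w'\La_i)$ is one dimensional. It is spanned by the function $y\mapsto\theta_i(n_w^{-1}yn_{w'})$, which vanishes at $x$. So the triple is not active, a contradiction. \End

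For special $\Th$ define the big cell $BC(\Th)=U_f^\Th\tr Te(\Th)U_f^\Th$. The {\it type} of $x\in X(k)$ is the set of $i\in I$ such that $x$ acts by zero on $k\otimes\Delta(\La_i)$.

\begin{Theorem}\label{field}
1) The $G_f\times G_f$-orbits of $X(k)$ are the sets $G_f\tr e(\Th)G_f$, $\Th$ special. Such an orbit consists of all points of type $\Th$, and equals $\Wt\,BC(\Th)\,\Wt$.

2) We have $\GD(k)=\dot\bigcup_\Th\,Ge(\Th)G$ and $\GF(k)=\dot\bigcup_\Th\,Ge(\Th)G_f$.

3) The map (\ref{main}) is bijective for $R=k$.
\end{Theorem}
\Proof We show by induction on $|I|$ that every $x\in X(k)$ has the form
\begin{equation}\label{normal}
 x=n\,u^*\tau e(\Th)u'\,n',\qquad n,n'\in\Wt,\quad u,u'\in U_f^\Th,\quad\tau\in T .
\end{equation}
By Theorem \ref{null} we may assume, after translating by $\Wt\times\Wt$, that $\theta_i(x)\neq0$ for some $i$. Let $J=I\setminus\{i\}$. Theorem \ref{local} gives $x=u_1^*yu_2$ with $u_1,u_2\in U_f^J$ and $y\in X_J(k)$. Insert the expression (\ref{normal}) for $y$. Since $\Wt_J$ normalizes $U_f^J$, we obtain (\ref{normal}) for $x$.

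The type is constant on orbits, and $e(\Th)$ has type $\Th$. This proves 1). Part 3) follows from (\ref{normal}) and Proposition \ref{crit}.

If $x\in\GF(k)$, then $u^*v_\La$ is finite for $\La=\sum_{i\notin\Th}\La_i$. By Theorem \ref{thin} we get $u\in U$. If also $x^*\in\GF(k)$, then $u'\in U$. This proves 2). \End

In particular $x$ and $x^*$ have the same type. Hence the type of $a\tr b$ contains the types of $a$ and of $b$.

\begin{Theorem}
Let $\widehat N=\bigcup_\Th Ne(\Th)N$. Then $X(k)=\dot\bigcup_{\hat n\in\widehat N}\,U_f\tr\hat nU_f$.
\end{Theorem}
\Proof a) The union contains all $e(\Th)$, and is stable under $*$ and under right multiplication by $TU_f$. By Theorem \ref{field} it suffices to show that it is stable under right multiplication by each $G_{\{j\}}$. We have $U_fG_{\{j\}}\subseteq G_{\{j\}}U_f$, and $G_{\{j\}}=U_{\pm\al_j}N_{\{j\}}U_{\al_j}$ for either sign. So we need $\hat nU_{\pm\al_j}\subseteq U^-\hat n$ for one of the signs.

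Write $\hat n=ne(\Th)n'$, and let $n'$ map $\{\pm\al_j\}$ to $\{\pm\beta\}$, $\beta>0$. We use Proposition \ref{idem}. If $\beta\notin Q_{\Th^\bot}$, then $e(\Th)U_{-\beta}=\{e(\Th)\}$. Otherwise $U_\beta$ and $U_{-\beta}$ commute with $e(\Th)$, and $n$ conjugates one of them into $U^-$.

b) Suppose $\hat n_1u=u'^*\hat n_2$ with $u,u'\in U_f$. Each $\hat n_a$ is a projection onto a set of weights, followed by an element of $N$ lying over some $w_a\in W$. Let $v\in V_\mu$ with $\hat n_1v\neq0$. The component of $\hat n_1uv$ of weight $w_1\mu$ is $\hat n_1v$. All weights of $u'^*\hat n_2v$ are $\leq w_2\mu$, and its component of weight $w_2\mu$ is $\hat n_2v$. So $\hat n_2v\neq0$ and $w_1\mu\leq w_2\mu$. By symmetry $w_1\mu=w_2\mu$, and then $\hat n_1v=\hat n_2v$. The same argument applies if $\hat n_2v\neq0$. Hence $\hat n_1=\hat n_2$. \End

\begin{Theorem}
Let $\Th$ be special, and ${\cal I}_\Th=\sum_{\La(d_\Th)>0}\Z[G]_{\leq\La}$.

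1) ${\cal I}_\Th$ is an ideal. The quotient is free over $\Z$, and becomes a domain over every field $k$. Its $k$-points are the points whose type contains $\Th$.

2) For $J=\Th$, the isomorphism of Theorem \ref{local} preserves types. The points of type $\Th$ in its image form the big cell $BC(\Th)$.
\end{Theorem}
Thus each orbit is the set of $k$-points of a dense open subscheme of $\operatorname{Spec}\Z[G]/{\cal I}_\Th$, and the closure relation is the inverse inclusion of special sets. Up to a torus factor, $X_\Th$ is a stratified transversal slice.\medskip

\Proof Consider the homomorphism $R[G]\to R\otimes\Z[\Omega]$ dual to $(u,\tau,u')\mapsto u^*\tau e(\Th)u'$. It keeps the terms $f^\eta e^\eta$ with $\eta(d_\Th)=0$. So it kills $R[G]_{\leq\La}$ if $\La(d_\Th)>0$, and preserves leading terms if $\La(d_\Th)=0$. By Theorem \ref{PW}, lifts of weight bases of all $\nabla(\La)\otimes\nabla(\La)$ form a basis of $\Z[G]$, and those with $\La(d_\Th)>0$ span ${\cal I}_\Th$. Hence the kernel is $R\otimes{\cal I}_\Th$, and the quotient is free and embeds in $R\otimes\Z[\Omega]$.

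If $\Xi\supseteq\Th$, the orbit of $e(\Xi)$ kills ${\cal I}_\Th$, by Proposition \ref{idem}, 1). Conversely ${\cal I}_\Th$ contains the matrix coefficients of $\Delta(\La_i)$, $i\in\Th$. This proves 1).

By (\ref{normal}) the map $X_\Th(k)\to X(k)$ preserves types. By Theorem \ref{null} the points of type $\Th$ in $X_\Th(k)$ form $Te(\Th)$. This proves 2). \End

We also need a consequence for local rings. A bar denotes reduction to the residue field.

\begin{Cor}\label{unit}
Let $R$ be local, and let $a\in\GF(R)$ be such that $\bar a$ has empty type. Then $a=zc$, where $z$ is a unit of $\GD(R)$ and $c\in U_f(R)$.
\end{Cor}
\Proof By Theorem \ref{field} we have $\bar a\in G_f(k)=G(k)U_f(k)$. Lift the first factor to $g\in G(R)$. All $\theta_i(g^{-1}a)$ are units, so $g^{-1}a=u^*\tau c$ by Theorem \ref{local} with $J=\emptyset$. The vector $u^*v_\rho$ is finite. By Theorem \ref{thin} we can take $z=gu^*\tau$. \End

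\section{The points with values in a Dedekind domain}

The following patching statement will also be used in the next section. Closedness refers to the filtration by height.

\begin{Prop}\label{patch}
Let $E$ be a ring, and let $\Gamma_0,\dots,\Gamma_m$ be closed subgroups of $U_f(E)$. Suppose that, for all $l$, the diagonal map
\[
 \gr_l\Gamma_0\to\bigoplus_{a=1}^m\gr_lU_f(E)/\gr_l\Gamma_a
\]
is surjective. Then $\Gamma_0\cap u_1\Gamma_1\cap\dots\cap u_m\Gamma_m\neq\emptyset$ for all $u_a\in U_f(E)$.
\end{Prop}
\Proof Suppose we have $u\in\Gamma_0$ and $c_a\in\Gamma_a$ such that all $u^{-1}u_ac_a$ lie in the $l$-th step of the filtration. By hypothesis we can multiply $u$ and the $c_a$ on the right by elements of the $l$-th steps of their groups, so that these products lie in the next step. The process converges. \End

\begin{Theorem}\label{dedekind}
The map (\ref{main}) is bijective if $R$ is a finite product of fields and Dedekind domains.
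\end{Theorem}
\Proof Both sides commute with finite products of rings. So let $R$ be a Dedekind domain with fraction field $K$, and let $x\in X(R)$. We verify the hypothesis of Proposition \ref{crit}. By (\ref{normal}) we may assume $x=u^*\tau e(\Th)u'$ over $K$. Let $\La=\sum_{i\notin\Th}\La_i$ and $q=\theta_\La(x)\in R\setminus\{0\}$. Then $xv_\La=qu^*v_\La$, so $u\in U_f^\Th(R[1/q])$ by (\ref{chart}). Let $\p$ run through the finitely many primes containing $q$.

a) We show that $u\in s_\p\gamma_\p U_f(R_\p)$ for some $s_\p\in U_{f,\Th}(K)$ and $\gamma_\p\in U(K)$. The coordinates of $u^*v_\La$ have bounded denominators. So a multiple $y$ of this vector is an $R_\p$-point of $C_\La$ with nonzero reduction. By Corollary \ref{extremal}, some extremal coordinate of $y$ is a unit. After scaling, (\ref{chart}) gives $y=g^*v_\La$ with $g\in U_f^\Th(R_\p)\Wt$. Write $g=zc$ as in Corollary \ref{unit}. Then $(uc^{-1})^*v_\La$ is a multiple of the finite vector $z^*v_\La$. By Theorem \ref{thin}, the component of $uc^{-1}$ in $U_f^\Th$ lies in $U(K)$.

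b) For an integer $C\geq0$ let $B_\p(C)$ be the group of all $s\in U_f(K)$ with $s_\beta\in\p^{C\Ht\beta}R_\p\otimes\cU^+_\beta$ for all $\beta$. It is the image of $U_f(R_\p)$ under a grading automorphism, so its graded pieces are lattices. We claim that for $\gamma\in U(K)$ and given $C$,
\begin{equation}\label{cont}
 \gamma^{-1}B_\p(C')\gamma\subseteq B_\p(C)\quad\mbox{ for large }C'.
\end{equation}
It suffices to take $\gamma=x_\al(r)$. Then $\gamma^{-1}s_\beta\gamma=\sum_m(-r)^m(\ad e_\al)^{(m)}s_\beta$. The derivation $\ad e_\al$ is nilpotent on each $e_i$. So only terms with $m\leq c_\al\Ht\beta$ occur, for a constant $c_\al$. The heights of these terms, and the valuations of the denominators of the $r^m$, are thus bounded by a constant times $\Ht\beta$. This proves (\ref{cont}).

c) Write all $\gamma_\p$ as products $\prod_ax_{\beta_a}(r_{a,\p})$ along one finite sequence of real roots. By the Chinese remainder theorem we can choose $r_a\in R[1/q]$ which is $\p$-adically close to $r_{a,\p}$ for all $\p$. Let $\gamma=\prod_ax_{\beta_a}(r_a)$. Then $\gamma_\p^{-1}\gamma$ is a product of conjugates of the $x_{\beta_a}(r_a-r_{a,\p})$ by fixed elements of $U(K)$. By (\ref{cont}) we can achieve $\gamma\in\gamma_\p U_f(R_\p)$ for all $\p$.

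d) Set $\Gamma_0=U_{f,\Th}(R[1/q])$ and $\Gamma_\p=U_{f,\Th}(K)\cap\gamma U_f(R_\p)\gamma^{-1}$. By (\ref{cont}), each $\gr_l\Gamma_\p$ contains an $R_\p$-lattice of $\gr_lU_{f,\Th}(K)$. By the Chinese remainder theorem, Proposition \ref{patch} applies to $U_{f,\Th}(K)$. It gives $s\in\Gamma_0$ with $s\in s_\p\Gamma_\p$ for all $\p$.

The element $c=u^{-1}s\gamma$ lies in $U_f(R[1/q])$ and in all $U_f(R_\p)$, hence in $U_f(R)$. By Proposition \ref{idem} we have $s^*e(\Th)=e(\Th)$. So $c^*x=\gamma^*\tau e(\Th)u'$, which lies in $\GF(K)\cap X(R)=\GF(R)$. \End

\section{The points with values in other Noetherian rings}

In this section $A$ is not of finite type, and $\Th$ is a minimal nonempty special set. Its proper subsets are of finite type.

An indecomposable generalized Cartan matrix which is not of finite type has a principal submatrix whose entries are at most those of some matrix of affine type, \cite{HPR}, \cite[Section 4.5]{Be}. Apply this to $\Th$. The dual labels of the affine matrix give an element $d=\sum_jd_jh_j$ with $\al_j(d)\leq0$ for all $j$. One of these labels is 1, \cite[Section 4.8]{K}. The support of $d$ is special, hence equal to $\Th$. So we may take $d_\Th=d$, and we fix $i\in\Th$ with $d_i=1$.

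\begin{Prop}\label{tame}
Let $(R,\m)$ be local. Let $x\in X_\Th(R)$ satisfy $x^*=x$, $\bar x=e(\Th)$ and $\theta_i(x)\notin\m^2$. If $x$ lies in the image of (\ref{main}), then $c^*x\in\GF(R)$ for some $c\in U_{f,\Th}(R)$.
\end{Prop}
\Proof Let $x=a^*b$. The types of $\bar a$, $\bar b$ are special subsets of $\Th$, so each is empty or equal to $\Th$. If both equal $\Th$, then all matrix entries of $a^*$ and $b$ on $\Delta(\La_i)$ lie in $\m$, and $\theta_i(x)\in\m^2$. Since also $x=b^*a$, we may therefore assume that $\bar a$ has empty type.

By Corollary \ref{unit} there is $c\in U_f(R)$ with $ac\in\GD(R)$. Then $c^*x=(ac)^*b\in\GF(R)$. Write $c=c_1c_2$ with $c_1\in U_{f,\Th}(R)$, $c_2\in U_f^\Th(R)$. The blocks of $c_1^*x$ are the blocks of $c^*x$ with $\mu-\nu\in Q_\Th$. So $c_1^*x\in\GF(R)$. \End

The next construction is modelled on the maps from the projective line to Kashiwara's flag scheme studied in \cite{BFG}.

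\begin{Prop}\label{plane}
Let $S=\Z[s,t]$. There is a point $x\in X(S)$ whose type at a prime of $S$ is empty if and only if the prime does not contain $(s,t)$.
\end{Prop}
\Proof Choose pairwise comaximal monic polynomials in $\Z[z]$, indexed by $\Th$, of a common degree $e>0$. For example, start with $z$, repeatedly take one plus the product of the previous polynomials, and pass to suitable powers. Let $q_j\in S$, $j\in\Th$, be their homogenizations.

Let $S_0$ be the graded ring obtained by inverting all of them, and $S_j$ the one obtained by inverting all but $q_j$. Then $\bigcap_jS_j=S$, and the spectra of the $S_j$ cover the complement of $V(s,t)$. Denote by $S_0^+$, $S_j^+$ the parts of degree $\geq0$. The elements of $S_0$ of degree $m\geq0$ are the $t^m\phi(s/t)$, where $\phi$ is a rational function of degree $\leq m$ whose denominator is a product of the chosen polynomials. By partial fractions, $S_0^+\to\bigoplus_jS_0^+/S_j^+$ is surjective.

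Set $l_j=q_j^{d_j}$ and $\tau=\prod_jh_j(l_j)\in T(S_0)$. Write $\tau=h_j(l_j)\tau_j$, so that $\tau_j\in T(S_j)$. Let $p_j=q_{j'}^{d_j}$ for some $j'\in\Th\setminus\{j\}$, and
\[
 u_j=x_{\al_j}(p_j/l_j),\qquad u_j'=\tau_j^{-1}\,x_{\al_j}(-1/(p_jl_j))\,\tau_j .
\]
These are elements of $U_{\al_j}$ with parameters of degree $0$ and $-e\,\al_j(d)\geq0$. So they lie in $U_f(S_0^+)$. In the subgroup $SL_2$ belonging to $j$ we compute
\[
 u_j^*\,\tau\,u_j'\,\tau_j^{-1}=\begin{pmatrix}l_j&-1/p_j\\ p_j&0\end{pmatrix}\in SL_2(S_j).
\]
By Proposition \ref{patch} there are $u,u'\in U_f(S_0^+)$ with $u\in u_jU_f(S_j^+)$ and $u'\in u_j'U_f(S_j^+)$ for all $j$. Then $x=u^*\tau u'$ lies in each $X(S_j)$, and has empty type at each prime of $S_j$. In particular $x\in X(S)$.

For $\eta\leq\La_i$, the element $\eta(\tau)$ has degree $e\,\eta(d)>0$. So the matrix entries of $x$ on $\Delta(\La_i)$ have only terms of positive degree, and lie in $(s,t)$. \End

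\begin{Theorem}\label{fails}
Let $A$ be not of finite type. Let $R$ be a Noetherian ring which is not a finite product of fields and Dedekind domains. Then (\ref{main}) is not surjective.
\end{Theorem}
\Proof Some localization $R_\p$ is neither a field nor a discrete valuation ring. So one of the following three cases occurs. In each we construct $x\in X(R)$ which is not in the image of (\ref{main}) over $R_\p$. Let $\m$ and $k$ be the maximal ideal and the residue field of $R_\p$.

\medskip
a) {\it $R$ is not reduced.} Then there is a prime $\p=\operatorname{Ann}(\eps)$ such that $R_\p$ is not a field. It follows that $\eps\in\p$, so $\eps^2=0$. Choose $t\in\p$ with image outside $\m^2$.

Let $\nu=\sigma_i\La_i$. Let $\Pi$ be the projection onto the weights which agree with $\nu$ on all $h_j$, $j\in\Th$. The orbit $W_\Th\La_i$ is infinite. Its elements are distinguished by their values on these $h_j$, because it contains only one element which is dominant for $\Th$. Choose $n_1,n_2,\ldots\in\Wt_\Th$ such that the weights $n_m\nu$ run once through $W_\Th\La_i\setminus\{\La_i\}$. Set
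\[
 \xi=\sum_m(n_m\Pi+\Pi n_m^{-1}),\qquad x=d(t)+\eps\,\xi .
\]
Each block of $\xi$ is a finite sum, and $\xi^*=\xi$.

We check that $x\in X_\Th(R)$. By Proposition \ref{idem}, an admissible $\Ud_\Th$-module is a direct sum of submodules $V^0\oplus V^1$, the image and the kernel of $e(\Th)$. On $V^0$ the $n_m$ act trivially, and $\Pi=0$. The weights $\mu$ of $V^1\otimes V'^1$ satisfy $(\sigma_i\mu)(d)\geq2$, whereas $(\sigma_i\nu)(d)=1$. So $\Pi$ and $\xi$ vanish on $V^1\otimes V'^1$. Hence $\xi$ acts on $V\otimes V'$ as $\xi\otimes e(\Th)+e(\Th)\otimes\xi$. Since $\eps^2=0$ and $\eps\,d(t)=\eps\,e(\Th)$, the family $x$ respects tensor products.

Now pass to $R_\p$. We have $\xi v_{\La_i}=0$, so $xv_{\La_i}=tv_{\La_i}$. If $x$ is in the image of (\ref{main}), take $c$ as in Proposition \ref{tame}. Then $tc^*v_{\La_i}$ is finite, that is, $c^*v_{\La_i}$ is finite over $E=R_\p/\operatorname{Ann}(t)$. Decompose $c$ by (U2) with $J=I\setminus\{i\}$. The first factor is a finite product of elements of root groups, because $\Th\setminus\{i\}$ is of finite type. Theorem \ref{thin} applies to the second factor. So the image of $c$ is a unit of $\GD(E)$. Consequently $tc^*$ and $(\bar c^{\,*})^{-1}$ map finite vectors to finite vectors.

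Let $v_\nu$ generate $\Delta(\La_i)_\nu$. Since $\nu(d)\geq1$, the vector
\[
 \eps\,c^*\xi v_\nu=c^*xv_\nu-t^{\nu(d)}c^*v_\nu
\]
is finite. Because $\eps R_\p\cong k$, it follows that $\xi v_\nu$ is finite over $k$. But it has infinitely many nonzero extremal components $n_mv_\nu$, a contradiction.

\medskip
b) {\it $R$ is reduced, and some $R_\p$ has depth one and is not a discrete valuation ring.} Let $R'$ be the ring of all $r$ in the total ring of fractions with $r\p\subseteq\p$. Depth one gives $\m^{-1}\neq R_\p$. We have $\m^{-1}\m=\m$, because $\m$ is not invertible. So $R'_\p=\m^{-1}$, and there is $r\in R'$ with image outside $R_\p$. By prime avoidance choose $t\in\p$ whose image in $R_\p$ is a nonzerodivisor outside $\m^2$.

Let $E=(R'_\p/\m)\otimes_k(R'_\p/\m)$, and let $p_1,p_2:R'_\p\to E$ be the two natural maps. They agree on $R_\p$, and $p_1(r)\neq p_2(r)$. For $u\in U_f(R'_\p)$ set $\partial u=p_1(u)p_2(u)^{-1}$.

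We construct $u\in U_{f,\Th}(R')$ such that $(\partial u)^*v_\rho$ is not finite. Take positive real roots $\beta_1,\beta_2,\ldots\in Q_\Th$ of strictly increasing height. Multiplying $u$ on the right by $x_{\beta_m}(r)$ leaves $\partial u$ unchanged in smaller heights. It changes the component of $(\partial u)^*v_\rho$ of weight $\rho-\beta_m$ by
\[
 (p_1(r)-p_2(r))\,e_{\beta_m}^*v_\rho .
\]
This is nonzero, since $e_{\beta_m}^*v_\rho$ is a primitive vector of $\Delta(\rho)$, by (\ref{chart}) over the rings $\F_p[\eps]/(\eps^2)$. So we can choose successively $r_m\in\{0,r\}$ such that all these components are nonzero for $u=\prod_mx_{\beta_m}(r_m)$.

Set $x=u^*d(t)u\in X(R')$. Modulo $tR'\subseteq\p$ it equals $u^*e(\Th)u=e(\Th)$, which is defined over $\Z$. Hence $x\in X_\Th(R)$. Moreover $x^*=x$ and $\theta_i(x)=t$.

If $x$ is in the image of (\ref{main}) over $R_\p$, take $c$ as in Proposition \ref{tame}. Then $c^*xv_\rho=t^{\rho(d)}(uc)^*v_\rho$ is finite. As $t$ is a nonzerodivisor, $(uc)^*v_\rho$ is finite. By Theorem \ref{thin}, $uc$ is a unit of $\GD(R'_\p)$. Therefore $\partial u=\partial(uc)\in\GD(E)$, contrary to the choice of $u$.

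\medskip
c) {\it Some $R_\p$ has depth at least two.} Specialize $s,t$ in Proposition \ref{plane} to elements of $\p$ which form a regular sequence in $R_\p$. This gives $x\in X(R)$. Suppose $x=a^*b$ with $a,b\in\GF(R_\p)$.

At every prime of $R_\p$ not containing $(s,t)$, the type of $x$ is empty, and so are the types of $a$ and $b$. By Corollary \ref{unit}, $a$ and $b$ act bijectively on the localizations of the free modules $R_\p\otimes\Delta(\La_j)$, $j\in I$, at these primes. Since $s,t$ is a regular sequence, a free module is the intersection of its localizations at $s$ and at $t$. So $a$ and $b$ act bijectively on the modules $R_\p\otimes\Delta(\La_j)$ themselves.

Hence $\bar a$ and $\bar b$ have empty type, and lie in $G_f(k)$ by Theorem \ref{field}. Then $\bar x$ has empty type, contrary to Proposition \ref{plane}. \End

Together with Theorem \ref{dedekind} and the remark after Proposition \ref{crit}, this proves the Main Theorem.

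\end{document}
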